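\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal shapes for the higher eigenvalues of planar Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize the $k$-th positive eigenvalue of the Dirac operator, with infinite mass or quantum dot boundary conditions, among planar open sets of given area with simply connected components. We prove that a minimizer exists for every $k$, every mass and every boundary parameter. Each minimizer is bounded, has at most $k$ components and has a rectifiable boundary.

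We then determine the optimal value asymptotically, uniformly in $k$, as the boundary condition approaches the zigzag one: it is given by $k$ equal disks. This rests on a sharp extension of Carleman's isoperimetric inequality to all the singular values of the embedding of the Hardy space into the Bergman space.
\end{abstract}

\medskip
\noindent{\bf Keywords:} Dirac operator, infinite mass boundary conditions, shape optimization, Carleman inequality, Blaschke products.

\noindent{\bf 2020 Mathematics Subject Classification:} 35P15, 49Q10, 81Q10, 30H10.

\section{Introduction}

The subject of this paper is the dependence on a planar open set $\Omega$ of the eigenvalues of the Dirac system
\begin{equation}\label{eq:dirac}
\begin{cases}
mu-2i\,\partial v=\lambda u & \text{in }\Omega,\\
-2i\,\db u-mv=\lambda v & \text{in }\Omega,\\
v=ib\,\nu u & \text{on }\partial\Omega .
\end{cases}
\end{equation}
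Here $\partial,\db$ are the Wirtinger derivatives, $\nu$ is the outer unit normal regarded as a complex number, $m\ge0$ is the mass and $b>0$ is a parameter. The choice $b=1$ is the infinite mass condition, the relativistic counterpart of the Dirichlet condition. The other values give the quantum dot conditions used to model graphene, and $b=0$ is a zigzag condition.

If $\Omega$ is smooth and bounded, \eqref{eq:dirac} defines a self-adjoint operator with domain in $H^1$ and compact resolvent \cite{BFSV1}. Counting multiplicities, we write its positive eigenvalues as
\[
m<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots
\]
By conformal covariance these numbers are defined on the whole class $\cS(A)$ of open sets of area $A$ whose components are simply connected, see Section~\ref{ss:rough}. We study the problem
\begin{equation}\label{eq:min}
\lambda_k^*:=\inf\{\lambda_k(\Omega):\Omega\in\cS(A)\}.
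\end{equation}

For the Dirichlet Laplacian, the existence of a minimizer of the $k$-th eigenvalue for every $k$ is due to Bucur \cite{Bu} and to Mazzoleni and Pratelli \cite{MP}. Their arguments use domain monotonicity and truncation of scalar functions, and neither tool is available for \eqref{eq:dirac}. Accordingly, the rigorous work on \eqref{eq:min} has concentrated on $k=1$. A non-sharp bound was found in \cite{BFSV2}, the optimality of the disk was conjectured in \cite{ABLO}, and the regimes close to the zigzag conditions were examined in \cite{DMS}. Very recently Ammari and Qiu \cite{AQ} proved the conjecture for $b=1$ and smooth simply connected domains.

Higher eigenvalues were optimized numerically by Antunes, Bento and Krej\v{c}i\v{r}\'{\i}k \cite{ABK}. They observed that, in contrast with what is expected for the Laplacian, the disk does not minimize $\lambda_3$ for all masses. Related questions are proposed in \cite{Du}. To our knowledge, it had not been proved for any $k\ge2$ that an optimal shape exists. There is a parallel theory for conformal metrics on a closed spin surface \cite{KMP}, in which Martynyuk \cite{Ma} obtained an existence criterion for all $k$. There the conformal factor is arbitrary, whereas in \eqref{eq:min} it must come from a univalent map.

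Our first result, Theorem~\ref{t:exist}, settles the existence question for \eqref{eq:min} for all $k$, $m$ and $b$. It also shows that minimizers are bounded and have finite perimeter. To prove it we pull the resolvent back to the unit disk, as in the conformal method of \cite{LO}. The resulting operator depends continuously on the Jacobian of the Riemann map, with no control on the boundary. Compactness can then be lost only through the M\"obius group, and we recover it by a concentration-compactness argument in the spirit of \cite{Li}. Boundedness comes from inward perturbations, a strategy also used in \cite{Bu}.

The other two results concern the value of $\lambda_k^*$. As $b\to0$, problem \eqref{eq:dirac} is governed by the quotient
\begin{equation}\label{eq:quot}
\int_\Omega|f|^2\,dA\Big/\int_{\partial\Omega}|f|^2\,ds ,\qquad f\text{ holomorphic in }\Omega ,
\end{equation}
see \cite{AMSV,DMS} for $k=1$. Carleman's inequality \cite{Ca} bounds its maximum by $\sqrt{|\Omega|/4\pi}$. In Theorem~\ref{t:carleman} we prove that its $k$-th max-min value is at most $\sqrt{|\Omega|/4\pi k}$, with equality for $k$ equal disks. The proof combines a minimization over Blaschke products, which goes back to Fisher and Micchelli \cite{FM1,FM2}, with a covering argument of degree $k$. A quotient map of the same kind, of degree one, is used in \cite{AQ}. In Theorem~\ref{t:zigzag} we deduce that $k$ equal disks are asymptotically optimal in \eqref{eq:min} as $b\to0$, uniformly in $k$. We do not identify the minimizers for fixed $b$, see Remark~\ref{r:open}.

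Section~\ref{s:prelim} contains the definition of the operator on rough sets and a reduction to the massless case. The theorems are stated in Section~\ref{s:main} and proved in Sections~\ref{s:exist}--\ref{s:zigzag}.

\section{Preliminaries and notation}\label{s:prelim}

We denote by $\D$ the unit disk and by $\|\cdot\|_p$ the norm of $L^p(\D)$. The Hardy space $\mathcal H^2$ is normed by $(\int_{\partial\D}|f|^2ds)^{1/2}$, so that its reproducing kernel is $[2\pi(1-z\bar\zeta)]^{-1}$. We write $d$ for the hyperbolic distance in $\D$ and $B(z,R)$ for hyperbolic balls. HLS stands for the Hardy--Littlewood--Sobolev inequality.

For a compact self-adjoint operator $K$, we let $\mu_k(K)$ be its $k$-th largest positive eigenvalue, or $0$ if there is none. The max-min principle gives
\begin{gather*}
|\mu_k(K)-\mu_k(K')|\le\|K-K'\|,\qquad \mu_k(PKP)\le\mu_k(K),\\
\mu_{i+j-1}(K+K')\le\mu_i(K)+\mu_j(K'),
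\end{gather*}
where $P$ is any orthogonal projection.

\subsection{The resolvent on the disk}

With $w=-iv$, problem \eqref{eq:dirac} becomes
\[
2\partial w=(\lambda-m)u,\qquad -2\db u=(\lambda+m)w,\qquad w=b\nu u\ \text{ on }\partial\Omega .
\]
Consider the Hermitian matrix kernel
\begin{equation}\label{eq:Gamma}
\Gamma(z,\zeta)=\frac1{2\pi}
\begin{pmatrix}
\dfrac{1}{b(1-z\bar\zeta)} & -\dfrac1{z-\zeta}\\[10pt]
\dfrac1{\bar z-\bar\zeta} & -\dfrac{b}{1-\bar z\zeta}
\end{pmatrix},
\qquad |\Gamma(z,\zeta)|\le\frac{C_b}{|z-\zeta|}.
\end{equation}
We use the same letter for the associated integral operator on $\D$. For $F=(F_1,F_2)\in L^2(\D;\C^2)$, the pair $(U,W)=\Gamma F$ solves
\[
2\partial W=F_1,\qquad -2\db U=F_2,\qquad W=bzU\ \text{ on }\partial\D .
\]
Indeed, $\db(1/\pi z)$ is the Dirac mass, and the boundary condition follows from $\bar z=1/z$. A Fourier expansion shows that this is the only solution in $H^1$.

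For $0\le\rho\in L^2(\D)$ we set
\[
K_\rho=K^b_\rho:=\rho^{1/2}\,\Gamma\,\rho^{1/2}\qquad\text{on }L^2(\D;\C^2).
\]
We also denote by $N(\rho)$ the norm on $L^2(\D)$ of the operator with kernel $\rho(z)^{1/2}|z-\zeta|^{-1}\rho(\zeta)^{1/2}$.

\begin{lemma}\label{l:basic}
Let $\rho,\sigma\in L^2(\D)$ be nonnegative. Then:
\begin{itemize}
\item[(i)] $N(\rho)\le C\|\rho\|_2$, and
\[
\|K_\rho-K_\sigma\|\le C_b\,N(|\rho-\sigma|)^{1/2}\,(\|\rho\|_2+\|\sigma\|_2)^{1/2};
\]
\item[(ii)] $K_\rho$ is compact and self-adjoint;
\item[(iii)] for every automorphism $\tau$ of $\D$, the operators $K_\rho$ and $K_{(\rho\circ\tau)|\tau'|}$ are unitarily equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound follows from HLS and from $\|\rho^{1/2}g\|_{4/3}\le\|\rho\|_2^{1/2}\|g\|_2$. The kernel $|z-\zeta|^{-1}$ is positive definite, so the Cauchy--Schwarz inequality gives $\|\rho^{1/2}\Gamma\sigma^{1/2}\|\le C_bN(\rho)^{1/2}N(\sigma)^{1/2}$. Together with $|\rho^{1/2}-\sigma^{1/2}|\le|\rho-\sigma|^{1/2}$, this proves (i). Part (ii) is clear for bounded $\rho$, and follows in general from (i).

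For (iii), let $h=\sqrt{\tau'}$ and $\Theta=\operatorname{diag}(h,\bar h)$. Then
\[
\Theta(z)\,\Gamma(\tau(z),\tau(\zeta))\,\Theta(\zeta)^*=\Gamma(z,\zeta).
\]
Hence the unitary map $g\mapsto|h|\,\Theta\,(g\circ\tau)$ intertwines the two operators.
\end{proof}

Let $J:\mathcal H^2\to L^2(\D)$ be given by $Jf=\rho^{1/2}f$. We put
\[
t_k(\rho):=\mu_k(J^*J)=\mu_k(JJ^*).
\]
These are the max-min values of $\int_\D|f|^2\rho\,dA\big/\int_{\partial\D}|f|^2ds$ on $\mathcal H^2$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:split}
K^b_\rho=\begin{pmatrix}b^{-1}T&0\\0&-b\,\overline T\end{pmatrix}+X,\qquad T=JJ^*\ge0,\quad \overline T\ge0 .
\end{equation}
Here $\overline T$ has the complex conjugate kernel, and $X$ is off-diagonal and independent of $b$. The norms of $T$ and $X$ are at most $C\|\rho\|_2$.

\subsection{The Dirac operator on rough sets}\label{ss:rough}

Let $\Omega$ be a simply connected domain of finite area. Let $\varphi:\D\to\Omega$ be a Riemann map and put $\rho=|\varphi'|$, so that $\|\rho\|_2^2=|\Omega|$. We set
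\[
K_\Omega:=K_\rho,\qquad t_k(\Omega):=t_k(\rho).
\]
By Lemma~\ref{l:basic}~(iii), the choice of $\varphi$ is immaterial.

Suppose that $\Omega$ is smooth and bounded, and let
\[
U=\sqrt{\varphi'}\,(u\circ\varphi),\qquad W=\overline{\sqrt{\varphi'}}\,(w\circ\varphi).
\]
The map $(u,w)\mapsto\rho^{1/2}(U,W)$ is unitary from $L^2(\Omega;\C^2)$ onto $L^2(\D;\C^2)$. By the chain rule and the identity $\nu\circ\varphi=z\varphi'/|\varphi'|$, it transforms the inverse of the massless Dirac operator into $K_\Omega$. Likewise, $t_k(\Omega)$ is the $k$-th max-min value of \eqref{eq:quot}.

By a \emph{configuration} $\Omega$ we mean a finite or countable family of simply connected domains $\Omega_i$, not necessarily disjoint, with $|\Omega|:=\sum_i|\Omega_i|<\infty$. An element of $\cS(A)$ is identified with the family of its components. We set $K_\Omega=\bigoplus_iK_{\Omega_i}$, and we define $t_k(\Omega)$ through the direct sum of the operators $T$.

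The operator $K_\Omega$ is compact. It is injective because $\rho>0$ and $\Gamma$ is a right inverse of a differential operator. Since $T$ has infinite rank, $K_\Omega$ has infinitely many positive eigenvalues. With $\sigma_3=\operatorname{diag}(1,-1)$, we define $\lambda_k(\Omega)$ as the $k$-th positive eigenvalue of
\[
K_\Omega^{-1}+m\sigma_3 .
\]
For smooth sets this agrees with the usual definition. Note that $K_{t\Omega}=tK_\Omega$ for $t>0$.

\subsection{Removing the mass}

The mass can be traded for a change of the boundary parameter, see also \cite{DMS,DP}. For $\lambda>m$ we put
\[
\kappa(\lambda)=\sqrt{\lambda^2-m^2},\qquad \beta(\lambda)=b\sqrt{\frac{\lambda+m}{\lambda-m}} .
\]

\begin{lemma}\label{l:mass}
For every configuration $\Omega$ and every $\lambda>m$, the numbers
\[
\lambda-\lambda_k(\Omega)\qquad\text{and}\qquad\kappa(\lambda)\,\mu_k\big(K_\Omega^{\beta(\lambda)}\big)-1
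\]
have the same sign, and vanish together. Moreover, $\inf\{\lambda_1(\Omega):|\Omega|=A\}>m$.
\end{lemma}

\begin{proof}
Write $K=K^b_\Omega$. By \eqref{eq:split} we have $K\sigma_3+\sigma_3K\ge0$. Hence $g+smK\sigma_3g=0$ with $s\ge0$ implies $g=0$, so zero is never an eigenvalue of $K^{-1}+sm\sigma_3$.

By analytic perturbation theory \cite[Chapter VII]{Ka}, the eigenvalues of this operator form analytic branches $e(s)$ with $|e'|\le m$. Along each positive branch, $e(s)-s\lambda$ is strictly decreasing and is positive at $s=0$. Therefore, with $M=\lambda-m\sigma_3$,
\[
\#\{j:\lambda_j(\Omega)\le\lambda\}=\sum_{0<s\le1}\dim\ker(K^{-1}-sM)=\#\{j:\mu_j(M^{1/2}KM^{1/2})\ge1\}.
\]
The same holds with strict inequalities. By \eqref{eq:split}, $M^{1/2}KM^{1/2}=\kappa K^\beta_\Omega$, which proves the first claim.

Finally, \eqref{eq:split} gives $\kappa\mu_1(K_\Omega^\beta)\le C\sqrt A\,\big((\lambda-m)/b+\kappa\big)$. This is less than $1$ when $\lambda$ is close to $m$.
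\end{proof}

\section{Main results}\label{s:main}

\begin{theorem}\label{t:exist}
Let $k\ge1$, $m\ge0$, $b>0$ and $A>0$. Then the following statements hold.
\begin{itemize}
\item[(i)] There exists $\Omega\in\cS(A)$ with $\lambda_k(\Omega)=\lambda_k^*$.
\item[(ii)] Every minimizer has at most $k$ components, and the Riemann map $\varphi$ of each component satisfies $\varphi'\in\mathcal H^2$. In particular, $\varphi\in C^{0,1/2}(\overline\D)$, the minimizer is bounded, and the boundary of each component is a closed rectifiable curve.
\item[(iii)] $\lambda_k^*$ is also the infimum of $\lambda_k$ over bounded, smooth, simply connected domains of area $A$.
\end{itemize}
\end{theorem}

By (iii), admitting rough or disconnected sets does not lower the infimum. For $k=1$, part (iii) also extends the inequality of \cite{AQ} to all simply connected domains of finite area.

The next theorem is the extension of Carleman's inequality.

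\begin{theorem}\label{t:carleman}
For every nonnegative $\rho\in L^2(\D)$ and every $k\ge1$,
\begin{equation}\label{eq:carleman}
t_k(\rho)\le\frac{\|\rho\|_2}{\sqrt{4\pi k}} .
\end{equation}
Consequently, $t_k(\Omega)\le\sqrt{A/4\pi k}$ for all $\Omega\in\cS(A)$. Equality holds when $\Omega$ is the disjoint union of $k$ equal disks.
\end{theorem}

We denote by $\mathcal D_k\in\cS(A)$ a union of $k$ equal disks with disjoint closures.

\begin{theorem}\label{t:zigzag}
There is an absolute constant $C$ such that, for all $k\ge1$, $m\ge0$, $b>0$ and $A>0$,
\[
(1-C\eps^{1/3})\,b\sqrt{\frac{4\pi k}{A}}\ \le\ \lambda_k^*-m\ \le\ \lambda_k(\mathcal D_k)-m\ \le\ b\sqrt{\frac{4\pi k}{A}},
\]
where $\eps=b^2+mb\sqrt{A/k}$.
\end{theorem}

\begin{remark}\label{r:open}
{\rm Theorem~\ref{t:zigzag} gives only the asymptotic optimality of $\mathcal D_k$. We do not prove that $\mathcal D_k$ is an exact minimizer for any $b>0$. In Theorem~\ref{t:exist} we do not exclude that the boundary of a minimizer touches itself. Sets with holes are not covered by our results.}
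\end{remark}

\section{Proof of Theorem \ref{t:exist}}\label{s:exist}

In Lemmas~\ref{l:small}--\ref{l:reg} the boundary parameter is fixed, and the constants may depend on it. The first lemma shows that a weight which is nowhere concentrated gives a small operator.

\begin{lemma}\label{l:small}
Let $\varphi$ be holomorphic in $\D$ with $\|\varphi'\|_2^2\le A$. Suppose that $0\le\sigma\le|\varphi'|$ and $(1-|z|)\sigma\le\eta$. Then $N(\sigma)\le C\eta^{1/2}A^{1/4}$.
\end{lemma}

\begin{proof}
The part of $\sigma$ supported in $\{|z|\le1/2\}$ has $L^2$ norm at most $C\min\{\eta,\sqrt A\}$, so Lemma~\ref{l:basic}~(i) applies to it. By positive definiteness of the kernel, we may therefore assume that $\sigma$ vanishes there.

Write $z=(1-x)e^{i\theta}$. The integral means of $|\varphi'|^2$ increase with the radius, so $\int|\varphi'(z)|^2d\theta\le2A/x$. Hence
\[
\|\sigma(x,\cdot)\|_{L^4(d\theta)}\le C\eta^{1/2}A^{1/4}x^{-3/4}.
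\]
For $\zeta=(1-y)e^{i\theta'}$ and $x,y<1/2$ we have
\[
|z-\zeta|\ge c\,|e^{i\theta}-e^{i\theta'}|^{3/4}|x-y|^{1/4}.
\]
Let $g\in L^2(\D)$ and $G(x)=\|g(x,\cdot)\|_{L^2(d\theta)}$. H\"older's inequality gives $\|\sigma^{1/2}g\|_{L^{8/5}(d\theta)}\le\|\sigma\|_{L^4(d\theta)}^{1/2}G$. By HLS on the circle with exponent $8/5$,
\begin{multline*}
\iint\frac{|\sigma^{1/2}g|(z)\,|\sigma^{1/2}g|(\zeta)}{|z-\zeta|}\,dA(z)\,dA(\zeta)\\
\le C\eta^{1/2}A^{1/4}\int_0^{1/2}\!\!\int_0^{1/2}\frac{G(x)G(y)}{(xy)^{3/8}|x-y|^{1/4}}\,dx\,dy .
\end{multline*}
The last kernel is homogeneous of degree $-1$, and $\int_0^\infty t^{-7/8}|1-t|^{-1/4}dt<\infty$. It is therefore bounded on $L^2(0,\infty)$ by \cite[Theorem 319]{HLP}.
\end{proof}

\begin{lemma}\label{l:blocks}
Let $\varphi_j$ be Riemann maps of domains of uniformly bounded area, and put $\rho_j=|\varphi_j'|$. For $i=1,\dots,I$, let $\tau_j^i$ be automorphisms of $\D$ and put $z_j^i=\tau_j^i(0)$. Assume that, as $j\to\infty$,
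\[
d(z_j^i,z_j^{i'})\to\infty\quad(i\ne i'),\qquad(\varphi_j\circ\tau_j^i)'\to\psi_i'\quad\text{locally uniformly}.
\]
Let $\chi_j$ and $\chi$ be the characteristic functions of $\bigcup_iB(z_j^i,R)$ and $B(0,R)$. Then, for every $l$,
\[
\mu_l(K_{\chi_j\rho_j})\to\mu_l\Big(\bigoplus_{i=1}^IK_{\chi|\psi_i'|}\Big).
\]
\end{lemma}

\begin{proof}
For large $j$ the balls are disjoint, and they decompose $K_{\chi_j\rho_j}$ into blocks. Apply to the $i$-th row of blocks the unitary map associated with $\tau_j^i$ in Lemma~\ref{l:basic}~(iii). The diagonal block becomes $K_{\chi|(\varphi_j\circ\tau_j^i)'|}$, which converges in norm to $K_{\chi|\psi_i'|}$.

In the same coordinates, the $i$-th ball is fixed, while any other ball approaches $\partial\D$ and its Euclidean area tends to zero. The kernel $\Gamma$ is bounded between the two balls, and the $L^1$ norm of the weight on the second one tends to zero. So the off-diagonal blocks tend to zero in Hilbert--Schmidt norm.
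\end{proof}

\begin{lemma}\label{l:compact}
Let $\Omega_j$ be simply connected domains with $|\Omega_j|\to a$. Then there are a subsequence and a possibly empty configuration $\omega$ such that $|\omega|\le a$ and $\mu_l(K_{\Omega_j})\to\mu_l(K_\omega)$ for every $l$.
\end{lemma}

\begin{proof}
Let $\varphi_j$ be Riemann maps, and put $\rho_j=|\varphi_j'|$ and $h_j(z)=(1-|z|^2)\rho_j(z)$. If $\tau$ is an automorphism with $\tau(0)=z$, then $h_j(z)=|(\varphi_j\circ\tau)'(0)|\le\sqrt{|\Omega_j|/\pi}$.

{\bf Step 1.} We select the centres of concentration. Suppose that sequences $z_j^1,\dots,z_j^{i-1}$ have been chosen. Let $\eta_i$ be the supremum of $\limsup h_j(z_j)$ over all subsequences and all points $z_j$ with $d(z_j,z_j^p)\to\infty$ for each $p<i$.

If $\eta_i=0$ we stop. Otherwise we pass to a subsequence and choose such points $z_j^i=\tau_j^i(0)$ with $\lim h_j(z_j^i)\ge\eta_i/2$. By Montel's theorem we may assume that $\varphi_j\circ\tau_j^i-\varphi_j(z_j^i)$ converges locally uniformly to a function $\psi_i$. Since $|\psi_i'(0)|\ge\eta_i/2$, this function is univalent by Hurwitz's theorem.

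We take a diagonal subsequence and set $\omega_i=\psi_i(\D)$. For fixed $I$ and $R$, the balls $B(z_j^i,R)$ with $i\le I$ are eventually disjoint. Hence $\sum_i|\omega_i|\le a$. As $|\omega_i|\ge\pi\eta_i^2/4$, either the process stops or $\eta_i\to0$.

{\bf Step 2.} We estimate the remainder. Fix $I$ and $\eta>\eta_{I+1}$. For all sufficiently large $R$, and then all large $j$, we have $h_j\le\eta$ outside $\bigcup_{i\le I}B(z_j^i,R)$. Otherwise we would obtain a sequence contradicting the definition of $\eta_{I+1}$.

Apply Lemma~\ref{l:small} to $\sigma=(1-\chi_j)\rho_j$. With Lemma~\ref{l:basic}~(i), it gives $\|K_{\rho_j}-K_{\chi_j\rho_j}\|\le C\eta^{1/4}$. Thus, by Lemma~\ref{l:blocks},
\[
\limsup_{j\to\infty}\Big|\mu_l(K_{\Omega_j})-\mu_l\Big(\bigoplus_{i\le I}K_{\chi|\psi_i'|}\Big)\Big|\le C\eta^{1/4}.
\]
We let $R\to\infty$, using Lemma~\ref{l:basic}~(i) again. Then we let $I$ exhaust the indices and $\eta\to0$.
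\end{proof}

\begin{lemma}\label{l:reg}
Suppose that $\Omega$ maximizes $\mu_l(K_\omega)/|\omega|^{1/2}$ among simply connected domains $\omega$ of finite area. Then its Riemann map $\varphi$ satisfies $\varphi'\in\mathcal H^2$.
\end{lemma}

\begin{proof}
Put $\rho=|\varphi'|$, $K=K_\rho$ and $\mu=\mu_l(K)$. Let $E$ be the span of orthonormal eigenfunctions for $\mu_1(K),\dots,\mu_l(K)$. For $g\in E$ we write $g=\rho^{1/2}\Psi$ and $F=\rho\Psi$. Since $E$ is finite dimensional, the bounds below are uniform over unit vectors $g\in E$.

{\bf Step 1.} We show that $\Psi\in L^q$ for all $q<\infty$. It suffices to consider an eigenfunction. Then $\Psi=c\,\Gamma(\rho\Psi)$ for some $c>0$, and $\Psi\in L^4$ by HLS.

Fix $q>4$, and split $\rho=\rho_1+\rho_2$ with $\|\rho_1\|_2$ small and $\rho_2$ bounded. By H\"older's inequality and HLS, the map $\Phi\mapsto c\,\Gamma(\rho_1\Phi)$ is a contraction on both $L^4$ and $L^q$. Moreover, $\Gamma(\rho_2\Psi)$ is bounded. A Neumann series then gives $\Psi\in L^q$. In particular, $F\in L^p$ for all $p<2$.

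{\bf Step 2.} We compare $\Omega$ with $\Omega_r=\varphi(r\D)$, where $r=1-\delta$ and $\delta$ is small. Put
\[
S=\D\setminus r\D,\qquad a(\delta)=\int_S\rho^2\,dA=|\Omega|-|\Omega_r| .
\]
After a dilation, $K_{\Omega_r}$ becomes the operator $K^r=\rho^{1/2}\Gamma^r\rho^{1/2}$ on $L^2(r\D;\C^2)$, where $\Gamma^r(z,\zeta)=r^{-1}\Gamma(z/r,\zeta/r)$. The kernels $\Gamma^r$ and $\Gamma$ have the same off-diagonal entries, and
\[
\frac{r}{r^2-z\bar\zeta}-\frac1{1-z\bar\zeta}=\frac{\delta\,(r+z\bar\zeta)}{(r^2-z\bar\zeta)(1-z\bar\zeta)} .
\]
For $z,\zeta\in r\D$ we have
\[
|r^2-z\bar\zeta|\ge r|z-\zeta|,\qquad|1-z\bar\zeta|\ge\max\{\delta,\ |z-\zeta|,\ |r^2-z\bar\zeta|\}.
\]
Hence, for $0<s<1$,
\[
|\Gamma^r-\Gamma|\le\frac{C\delta^s}{|z-\zeta|^{1+s}}\qquad\text{and}\qquad|\Gamma^r-\Gamma|\le\frac{C\delta}{|r^2-z\bar\zeta|^2}.
\]

Let $g_r$ be the restriction of $g$ to $r\D$, extended by zero. Define
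\[
e(\delta)=\max_{g\in E,\ \|g\|_2=1}|\langle(K^r-K)g_r,g_r\rangle|,\qquad
\gamma(\delta)=\max_{g\in E,\ \|g\|_2=1}\int_S|\Psi|^4\,dA .
\]
The first kernel bound and HLS give $e(\delta)\le C\delta^s\max\|F\|_{4/(3-s)}^2$. The kernel $|1-z\bar\zeta|^{-2}$ is bounded on $L^2(\D)$ by \cite[Theorem 1.9]{HKZ}, so the second kernel bound gives $e(\delta)\le C\delta\max\|F\|_2^2$. In view of Step 1,
\begin{equation}\label{eq:errors}
\begin{aligned}
&e(\delta)+\gamma(\delta)\le C_s\delta^s&&\text{for every }s<1,\\
&e(\delta)+\gamma(\delta)\le C\delta&&\text{if all the functions $\Psi$ are bounded}.
\end{aligned}
\end{equation}

For a unit vector $g\in E$ we have $\int_S|g|^2\le(a\gamma)^{1/2}$. Since $Kg\in E$, it follows that
\begin{align*}
\langle Kg_r,g_r\rangle&=\langle Kg,g\rangle-2\re\langle Kg,g-g_r\rangle+\langle K(g-g_r),g-g_r\rangle\\
&\ge\mu-C(a\gamma)^{1/2}.
\end{align*}
Thus $\langle K^rg_r,g_r\rangle\ge\mu-C(a\gamma)^{1/2}-e$, which is positive for small $\delta$. The functions $g_r$ therefore form a space of dimension $l$, and $\|g_r\|_2\le1$. The max-min principle and the optimality of $\Omega$ yield
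\[
\mu-C(a\gamma)^{1/2}-e\le\mu_l(K_{\Omega_r})\le\mu\Big(1-\frac{a}{|\Omega|}\Big)^{1/2}\le\mu-\frac{\mu\,a}{2|\Omega|}.
\]
We conclude that $a(\delta)\le C\big(e(\delta)+\gamma(\delta)\big)$.

{\bf Step 3.} We bootstrap. The function $\mathcal M(r)=\int_0^{2\pi}|\varphi'(re^{i\theta})|^2d\theta$ is nondecreasing, so
\begin{equation}\label{eq:means}
\mathcal M(1-\delta)\le\frac{2a(\delta)}{\delta}\le C\,\frac{e(\delta)+\gamma(\delta)}{\delta}.
\end{equation}
Taking $s=3/4$ in \eqref{eq:errors} gives $\mathcal M(r)\le C(1-r)^{-1/4}$. By Cauchy's formula, $|\varphi'(z)|\le C(1-|z|)^{-5/8}$. Consequently,
\[
\int_0^{2\pi}|\varphi'(re^{i\theta})|^3d\theta\le C(1-r)^{-7/8},
\]
and $\rho\in L^3(\D)$. By Step 1 we get $F\in L^{5/2}$. Hence, for each eigenfunction, $\Psi=c\,\Gamma F$ is bounded. The second line of \eqref{eq:errors} now applies, and \eqref{eq:means} shows that $\mathcal M$ is bounded.
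\end{proof}

\medskip
\noindent{\bf End of the proof of Theorem \ref{t:exist}.}

{\bf Step 1.} For a fixed boundary parameter, we maximize $\mu_k(K_\Omega)$ among configurations of area $A$. The supremum $\mu$ is positive and finite. By scaling, every configuration satisfies
\begin{equation}\label{eq:scale}
\mu_k(K_\Omega)\le\mu\,(|\Omega|/A)^{1/2}.
\end{equation}
The $k$ largest eigenvalues of a direct sum come from at most $k$ summands. We may thus choose a maximizing sequence with a fixed number $n\le k$ of members, total area at most $A$, and converging areas.

Apply Lemma~\ref{l:compact} to each of the $n$ members. We obtain a configuration $\Omega$ with $|\Omega|\le A$ and $\mu_k(K_\Omega)=\mu$. By \eqref{eq:scale}, $|\Omega|=A$.

{\bf Step 2.} Let $\Omega$ be any maximizing configuration. Select $k$ largest eigenvalues of $K_\Omega$, and let $l_i$ be the number of them which come from $\Omega_i$. If some $l_i$ were zero, deleting $\Omega_i$ would contradict \eqref{eq:scale}. So $\Omega$ has at most $k$ members, and $\mu_{l_i}(K_{\Omega_i})\ge\mu$ for each of them.

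Suppose that a simply connected domain $\omega$ satisfies
\[
\mu_{l_i}(K_\omega)/|\omega|^{1/2}>\mu_{l_i}(K_{\Omega_i})/|\Omega_i|^{1/2}.
\]
Then we could replace $\Omega_i$ by a dilate of $\omega$ of smaller area without decreasing $\mu_{l_i}$. This again contradicts \eqref{eq:scale}.

Hence Lemma~\ref{l:reg} applies to every $\Omega_i$. The remaining assertions in (ii) are standard consequences of $\varphi'\in\mathcal H^2$. In particular, the domains $\Omega_i$ are bounded, and after translations they are the components of a set in $\cS(A)$.

{\bf Step 3.} We restore the mass. Let $\bar\lambda$ be the infimum of $\lambda_k$ over configurations of area $A$. By Lemma~\ref{l:mass}, $\bar\lambda>m$. Put $\bar\kappa=\kappa(\bar\lambda)$ and $\bar\beta=\beta(\bar\lambda)$. The same lemma gives $\bar\kappa\mu_k(K_\Omega^{\bar\beta})\le1$ whenever $|\Omega|=A$, with equality exactly when $\lambda_k(\Omega)=\bar\lambda$.

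Let $\Omega_j$ be a minimizing sequence and put $\lambda^j=\lambda_k(\Omega_j)$. Then
\[
\kappa(\lambda^j)\,\mu_k\big(K_{\Omega_j}^{\beta(\lambda^j)}\big)=1 .
\]
By \eqref{eq:split}, $K_\Omega^\beta$ is norm continuous in $\beta$, uniformly for $|\Omega|=A$. So the supremum of $\bar\kappa\mu_k(K_\Omega^{\bar\beta})$ equals $1$.

It follows that the minimizers of $\lambda_k$ are exactly the maximizers of $\mu_k(K_\Omega^{\bar\beta})$. Steps 1 and 2 now give $\bar\lambda=\lambda_k^*$, and prove (i) and (ii).

{\bf Step 4.} We prove (iii). Let $\Omega$ be a minimizer and fix $\lambda>\lambda_k^*$. With $\kappa=\kappa(\lambda)$ and $\beta=\beta(\lambda)$, we have $\kappa\mu_k(K^\beta_\Omega)>1$.

Replace each component $\varphi_i(\D)$ by $\omega_i=\varphi_i(r\D)$. For $r$ close to $1$ the strict inequality persists, by Lemma~\ref{l:basic}~(i). The domains $\omega_i$ are smooth and have disjoint closures. Join them in a chain by thin channels which shrink to arcs. This gives smooth simply connected domains $G_j\supset\bigcup_i\omega_i$ with $|G_j|\to\sum_i|\omega_i|<A$.

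Fix points $p_i\in\omega_i$. The kernel of $(G_j)$ with respect to $p_i$ is $\omega_i$. By the Carath\'eodory kernel theorem \cite[Theorem 1.8]{Po}, the Riemann maps of $G_j$ normalized at $p_i$ converge locally uniformly to a Riemann map of $\omega_i$. The hyperbolic distance in $G_j$ between $p_i$ and $p_{i'}$ tends to infinity for $i\ne i'$, since otherwise $p_{i'}$ would lie in $\omega_i$.

Now use Lemma~\ref{l:blocks} and the inequality $\mu_k(PKP)\le\mu_k(K)$, and let $R\to\infty$. We obtain $\kappa\mu_k(K^\beta_{G_j})>1$ for large $j$. Dilating $G_j$ to area $A$ preserves this inequality. By Lemma~\ref{l:mass}, the dilated domain satisfies $\lambda_k<\lambda$. \qed

\section{Proof of Theorem \ref{t:carleman}}\label{s:carleman}

By Lemma~\ref{l:basic}~(i), $t_k(\rho)$ is continuous with respect to $\rho\in L^2(\D)$. We may therefore assume that $\rho\in C_c^\infty(\D)$ and $\rho\not\equiv0$. The main point is to find an eigenfunction with exactly $k-1$ zeros. It does not have to be the $k$-th one.

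\begin{lemma}\label{l:zeros}
There exist $t\ge t_k(\rho)$ and a function $f$, holomorphic near $\overline\D$, such that
\begin{equation}\label{eq:eigen}
t f(z)=\frac1{2\pi}\int_\D\frac{\rho(\zeta)f(\zeta)}{1-z\bar\zeta}\,dA(\zeta).
\end{equation}
Moreover, $t>0$, and $f$ has exactly $k-1$ zeros in $\D$, counted with multiplicity, and none on $\partial\D$.
\end{lemma}

\begin{proof}
Put $n=k-1$. For a Blaschke product $B$ of degree at most $n$, let
\[
\Lambda(B)=t_1(|B|^2\rho)=\max\Big\{\int_\D|Bg|^2\rho\,dA:\ \|g\|_{\mathcal H^2}=1\Big\}>0 .
\]
Multiplication by $B$ is an isometry of $\mathcal H^2$ whose range has codimension at most $n$. Hence $t_k(\rho)\le\Lambda(B)$.

{\bf Step 1.} The Blaschke products of degree at most $n$, including the unimodular constants, form a compact set for locally uniform convergence. Since $\Lambda$ is continuous on this set, it has a minimizer $B$. The degree of $B$ is exactly $n$, because $\Lambda(zB)<\Lambda(B)$. Put $t=\Lambda(B)$.

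A maximizer $g$ for $\Lambda(B)$ has no zeros in $\D$. Indeed, division by a Blaschke factor would preserve its norm and strictly increase the integral. It follows that $t$ is a simple eigenvalue for the weight $|B|^2\rho$, since a two-dimensional eigenspace would contain a nonzero function vanishing at the origin.

Let $f=Bg$ and define
\[
L(h)=\int_\D h\bar f\rho\,dA-t\int_{\partial\D}h\bar f\,ds,\qquad h\in\mathcal H^2 .
\]
The eigenvalue equation for $g$ says that $L$ vanishes on $B\mathcal H^2$.

{\bf Step 2.} We show that $L=0$. For a polynomial $q$ of degree at most $n$, write $q^*(z)=z^n\overline{q(1/\bar z)}$. We may assume that $B=p/p^*$, where $p$ is monic of degree $n$ with all its zeros in $\D$.

If $\deg q<n$ and $s$ is real and small, then $B_s=(p+sq)/(p^*+sq^*)$ is a Blaschke product of degree $n$. Its derivative at $s=0$ is
\[
\dot B=\frac{q-Bq^*}{p^*}.
\]
The simple eigenvalue $\Lambda(B_s)$ is differentiable at $s=0$ and has a minimum there. Hence $\re\int_\D\dot Bg\bar f\rho\,dA=0$.

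On $\partial\D$ we have $|B_s|=1$, so $\re(\dot Bg\bar f)=|g|^2\re(\dot B\bar B)=0$. Therefore $\re L(\dot Bg)=0$. Since $Bq^*g/p^*\in B\mathcal H^2$, this gives $\re L(qg/p^*)=0$. Replacing $q$ by $iq$, we obtain $L(qg/p^*)=0$.

The function $g/p^*$ has no zeros in $\D$. Given $h\in\mathcal H^2$, we can thus choose $q$ of degree less than $n$ such that $h-qg/p^*$ vanishes at the zeros of $B$, with multiplicities. This difference belongs to $B\mathcal H^2$, so $L(h)=0$.

{\bf Step 3.} Testing $L=0$ with the reproducing kernel gives \eqref{eq:eigen}. Since $\rho$ has compact support, $f$ is holomorphic near $\overline\D$. Its zeros in $\D$ are those of $B$.

Testing with $h=z^jf$, $j\ge0$, and taking complex conjugates, we find that
\[
t\int_{\partial\D}H|f|^2ds=\int_\D H|f|^2\rho\,dA
\]
for every harmonic polynomial $H$. This means that
\[
t|f(\xi)|^2=\frac1{2\pi}\int_\D\frac{1-|z|^2}{|\xi-z|^2}\,|f(z)|^2\rho(z)\,dA(z)>0\qquad\text{for }\xi\in\partial\D . \qedhere
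\]
\end{proof}

\medskip
\noindent{\bf End of the proof of Theorem \ref{t:carleman}.}
Let $t$ and $f$ be as in Lemma~\ref{l:zeros}, and let $Z$ be the zero set of $f$ in $\D$. Define
\[
W(z)=\frac1{2\pi}\int_\D\frac{\rho(\zeta)f(\zeta)}{\bar z-\bar\zeta}\,dA(\zeta).
\]
This function is smooth and satisfies $2\partial W=\rho f$. By \eqref{eq:eigen}, $W=tzf$ on $\partial\D$. Hence $W$ has winding number $k$ along $\partial\D$.

Fix $\eta\in(0,t)$. Choose $c\in\C$ such that $|c|<\eta\min_{\partial\D}|f|$ and $W+c\ne0$ on the finite set $Z$. Put
\[
Q=\frac{W+c}{\bar f}\qquad\text{in }\D\setminus Z .
\]
Since $\partial\bar f=0$, we have $|\partial Q|=\rho/2$. Thus the Jacobian of $Q$ satisfies
\begin{equation}\label{eq:jac}
J_Q=|\partial Q|^2-|\db Q|^2\le\rho^2/4 .
\end{equation}

Let $y$ be a regular value of $Q$ with $|y|<t-\eta$. On $\partial\D$ we have $|c-y\bar f|<t|f|=|W|$. So the map $W+c-y\bar f$ also has winding number $k$.

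This map does not vanish on $Z$, and it equals $\bar f\,(Q-y)$ elsewhere. Its zeros are therefore the solutions of $Q=y$, and the index of each is the sign of $J_Q$. It follows that $Q=y$ has at least $k$ solutions with $J_Q>0$.

By Sard's theorem, the area formula and \eqref{eq:jac},
\[
k\pi(t-\eta)^2\le\int_{\{J_Q>0\}}J_Q\,dA\le\frac14\int_\D\rho^2\,dA .
\]
Letting $\eta\to0$ proves \eqref{eq:carleman}.

Now let $\Omega\in\cS(A)$ and $s>0$. By \eqref{eq:carleman}, a component $\Omega_i$ has at most $|\Omega_i|/(4\pi s^2)$ eigenvalues $t_j(\Omega_i)\ge s$. Summing over $i$ and taking $s=t_k(\Omega)$ gives the bound for $\Omega$. Finally, a disk of radius $R$ has $t_j=R/(2j)$. A union of $k$ such disks thus has $t_k=R/2=\sqrt{A/4\pi k}$. \qed

\section{Proof of Theorem \ref{t:zigzag}}\label{s:zigzag}

Put $\ell=b\sqrt{4\pi k/A}$, and recall that $\kappa(\lambda)/\beta(\lambda)=(\lambda-m)/b$.

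{\bf Step 1.} We prove the upper bound. Compressing \eqref{eq:split} to the first component gives
\[
\mu_k(K^\beta_{\mathcal D_k})\ge\beta^{-1}t_k(\mathcal D_k)=\beta^{-1}\sqrt{A/4\pi k}.
\]
For $\lambda=m+\ell$ we obtain $\kappa\mu_k(K^\beta_{\mathcal D_k})\ge1$. By Lemma~\ref{l:mass}, $\lambda_k(\mathcal D_k)\le m+\ell$.

{\bf Step 2.} We estimate the operator $X$ in \eqref{eq:split}. We use Cwikel's theorem \cite{Cw} in the following form: for $\alpha\in L^4(\mathbb R^2)$, the $j$-th singular value of $\alpha\,(-\Delta)^{-1/4}$ on $L^2(\mathbb R^2)$ is at most $C\|\alpha\|_{L^4}\,j^{-1/4}$.

Convolution with $1/z$ is a constant multiple of $(-\Delta)^{-1/4}V(-\Delta)^{-1/4}$, where $V$ is a unitary Fourier multiplier. Take $\alpha=\rho^{1/2}$, extended by zero, and use the inequality $s_{2j-1}(YY')\le s_j(Y)s_j(Y')$ for singular values. This gives $\mu_j(X)\le C\|\rho\|_2\,j^{-1/2}$.

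Equivalently, $X$ has at most $C\|\rho\|_2^2/s^2$ eigenvalues in $[s,\infty)$. This bound is additive over components. So for every $\Omega\in\cS(A)$ we have $\mu_j(X)\le C\sqrt{A/j}$.

{\bf Step 3.} Let $0<\beta\le1/4$, $\delta=\beta^{2/3}$ and $j=\lceil\delta k\rceil$. Then $\delta\le1/2$ and $k-j+1\ge(1-\delta)k$. We discard the nonpositive block in \eqref{eq:split}, and apply Theorem~\ref{t:carleman} and Step 2. For $\Omega\in\cS(A)$ this yields
\begin{align*}
\mu_k(K_\Omega^\beta)&\le\beta^{-1}t_{k-j+1}(\Omega)+\mu_j(X)\\
&\le\frac1\beta\sqrt{\frac A{4\pi k}}\,\Big((1-\delta)^{-1/2}+C\beta\delta^{-1/2}\Big)\\
&\le\frac{1+C_1\beta^{2/3}}\beta\sqrt{\frac A{4\pi k}},
\end{align*}
where $C_1$ is an absolute constant.

{\bf Step 4.} Suppose that $\eps\le\eps_0$, where the absolute constant $\eps_0\le1/32$ is so small that $\theta:=1-2C_1\eps^{1/3}\ge1/2$. For $\lambda=m+\theta\ell$ we have
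\[
\beta(\lambda)^2=b^2+\frac{2mb^2}{\theta\ell}\le2\eps\le\frac1{16}.
\]
By Step 3,
\[
\kappa(\lambda)\,\mu_k\big(K_\Omega^{\beta(\lambda)}\big)\le\theta\,(1+2C_1\eps^{1/3})<1 .
\]
Lemma~\ref{l:mass} now gives $\lambda_k(\Omega)>m+\theta\ell$ for every $\Omega\in\cS(A)$. If $\eps>\eps_0$, the lower bound follows from $\lambda_k^*>m$, provided that $C\ge\eps_0^{-1/3}$. \qed

\end{document}
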